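\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zk}{\mathbb Z_k}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bh}{\mathbf h}

\title{Reaching the Shannon Ceiling by the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For \(n=3k\), Williamson defined an access structure on \(n\) participants and
proved that, in any perfect scheme for it with secret \(S\), the entropies of
\(2k\) designated shares add up to at least
\[
  k(k+1)H(S).
\]
This gives \(\Omega(n^2)\) and \(\Omega(n)\) lower bounds on the total and the
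largest share size, the best orders that Shannon inequalities can yield.  His
proof averages a certificate of \(4k\) terms over a group of order \(4k^2\).

We prove the same inequality in half a page, by bounding one sum of mutual
informations from above and from below.  The chain rule and a shift of a
summation index replace the certificate and the group.  A second use of the
argument raises the lower bound on the total share entropy from
\((n^2/9+2n/3)H(S)\) to
\[
  \left(\frac{n^2}{6}+\frac n2\right)H(S).
\]
\end{abstract}

\section{Introduction}

In perfect secret sharing, each participant receives a share of a random
secret.  The shares of an authorised coalition determine the secret, and those
of any other coalition are independent of it.  It is not known how much larger
than the secret the shares must be in the worst case.

For about thirty years the best lower bounds for \(n\) participants were those
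of Csirmaz: \(\Omega(n/\log n)\) times the secret size for the largest share
\cite{Csi97}, and \(\Omega(n^2/\log n)\) for all shares together \cite{Csi96};
see also \cite{Bei23}.  Csirmaz also showed that Shannon inequalities cannot
prove more than \(O(n)\) per share \cite{Csi97}.  Williamson \cite{Wil26}
recently removed the logarithm from both lower bounds.  As he points out, his
example also has the formula size sought by Applebaum and Nir
\cite[Remark~2.2]{AN25}.  We give a short proof of his theorem, with the same
access structure and the same constant.

The participants are the vertices \(X_j,Y_i\) of a complete bipartite graph,
together with one helper \(h_s\) for each matching in a partition of the edges
into \(k\) perfect matchings.  The proof in \cite{Wil26}, the only earlier one
we know, writes down a sum of \(4k\) information quantities and averages it
over \(4k^2\) symmetries of the structure.  It then expands the average in
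seven pieces, matches their terms by explicit group elements, and verifies that
all but the singleton entropies cancel.

Our proof rests on one observation.  Let \(\bX_{-j}\) consist of all the
\(X\)-participants except \(X_j\).  Adjoining the pair \(X_jY_i\) to
\(\bX_{-j}\) leads from a coalition that depends only on \(j\) to one that
depends only on \(i\).  So the information that such a pair adds, summed over
the edges of a perfect matching, is the same for every matching.  We reveal the
helpers one at a time and estimate the contribution of each on its own
matching.  The chain rule adds these contributions up.

The coalitions to which we apply privacy and reconstruction are, up to
relabelling and small changes, among those used by Williamson, and he too
telescopes over a growing set of helpers.  What is new is the way the
inequalities are combined, and the additional bounds of
Section~\ref{s:helpers}.  No result of \cite{Wil26} is assumed.

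\section{Entropy identities and one secret-sharing inequality}

A scheme on a finite set \(\cP\) of participants is a joint distribution of a
secret \(S\) and one share per participant.  As usual, all entropies are finite
and \(H(S)>0\).  Inside an entropy, a participant or coalition stands for its
shares.  Juxtaposition means union of coalitions, or the tuple of the random
variables listed.  The scheme is \emph{perfect} for an access structure
\(\Gamma\) when \(H(S\mid A)=0\) for all \(A\in\Gamma\) and
\(H(S\mid A)=H(S)\) for all \(A\notin\Gamma\).

We need the chain rule, the fact that conditioning does not increase entropy,
and the two expansions of mutual information,
\[
 I(U;V\mid W)=H(U\mid W)-H(U\mid VW)=H(V\mid W)-H(V\mid UW).
\]
Perfectness enters only through the following standard inequality (see
\cite{Csi97}).

\begin{lemma}\label{lem:basic}
In a perfect scheme, let \(A,B,C\) be coalitions such that \(A\) is
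unauthorised while \(AB\) and \(AC\) are authorised.  Then
\[
 H(B\mid A)\ge H(S)+H(B\mid AC).
\]
In particular, taking \(C=B\) gives \(H(B\mid A)\ge H(S)\).
\end{lemma}

\begin{proof}
The secret is independent of \(A\), and is determined both by \(AB\) and by
\(AC\).  Hence
\begin{align*}
 H(B\mid A)=H(BS\mid A)&=H(S)+H(B\mid AS)\\
 &\ge H(S)+H(B\mid ACS)=H(S)+H(B\mid AC).\qedhere
\end{align*}
\end{proof}

\section{Williamson's access structure}

Let \(k\ge1\).  There are \(3k\) participants \(X_i,Y_i,h_i\), indexed by
\(i\in\Zk=\{0,\dots,k-1\}\).  The \(h_i\) are called helpers.  The access
structure \(\Gamma_k\) is defined by the monotone formula
\[
 \bigvee_{s\in\Zk}\Bigl(h_s\wedge\bigwedge_{i\in\Zk}(X_{i+s}\vee Y_i)\Bigr).
\]
In words, an authorised coalition contains some \(h_s\) and meets every edge of
the matching \(M_s=\{\{Y_i,X_{i+s}\}:i\in\Zk\}\).

Write \(\bX,\bY,\bh\) for the three classes, and put
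\[
 \bX_{-j}=\bX\setminus\{X_j\},\qquad h_{<s}=\{h_0,\dots,h_{s-1}\}.
\]
Every coalition we use contains all, or all but one, of the
\(X\)-participants.  For these the definition reads as follows.
\begin{itemize}
\item A coalition containing \(\bX\) is authorised exactly when it contains a
helper.
\item A coalition containing \(\bX_{-j}\) but not \(X_j\) is authorised exactly
when it contains some \(Y_i\) and some \(h_s\) with \(i+s=j\).
\end{itemize}

The next statement is the main theorem of \cite{Wil26}, where it is given for
\(k\ge3\).

\begin{theorem}[Williamson]\label{thm:main}
In any perfect scheme for \(\Gamma_k\),
\[
 \sum_{i\in\Zk}\bigl(H(X_i)+H(Y_i)\bigr)\ge k(k+1)H(S).
\]
\end{theorem}

\section{Two estimates for one sum}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(i\in\Zk\), let
\[
 J_i=I(\bh;X_iY_i\mid\bX_{-i}h_0).
\]

\emph{Upper bound.}
The coalition \(A=\bX_{-i}h_0\) is unauthorised, and either of \(X_i,Y_i\)
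authorises it.  By the chain rule and Lemma~\ref{lem:basic},
\[
 H(X_iY_i\mid A)=H(X_i\mid A)+H(Y_i\mid AX_i)\le H(X_i)+H(Y_i)-H(S).
\]
The coalition \(A\bh\) is still unauthorised, and \(X_iY_i\) authorises it, so
the lemma also gives \(H(X_iY_i\mid A\bh)\ge H(S)\).  Subtracting,
\begin{equation}\label{eq:upper}
 J_i\le H(X_i)+H(Y_i)-2H(S).
\end{equation}

\emph{Lower bound.}
Let \(1\le s\le k-1\), and now take \(A=\bX_{-(i+s)}Y_ih_{<s}\).  This
coalition is unauthorised because it lacks \(h_s\).  Adding \(h_s\) authorises
it, and so does adding \(X_{i+s}\), since \(h_0\in A\).  By
Lemma~\ref{lem:basic},
\[
 H(h_s\mid\bX_{-(i+s)}h_{<s})\ \ge\ H(h_s\mid A)\ \ge\
 H(S)+H(h_s\mid\bX Y_ih_{<s}).
\]
Sum over \(i\).  On the left, \(i+s\) runs through \(\Zk\), so we may replace it
by \(i\):
\[
 \sum_i H(h_s\mid\bX_{-i}h_{<s})\ \ge\ kH(S)+\sum_i H(h_s\mid\bX Y_ih_{<s}).
\]
Now sum over \(s=1,\dots,k-1\).  By the chain rule,
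\begin{equation}\label{eq:lower}
 \sum_i J_i=\sum_i\bigl(H(\bh\mid\bX_{-i}h_0)-H(\bh\mid\bX Y_ih_0)\bigr)
 \ge k(k-1)H(S).
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
\(\sum_i\bigl(H(X_i)+H(Y_i)\bigr)\ge\bigl(k(k-1)+2k\bigr)H(S)=k(k+1)H(S)\).
\end{proof}

The proof does not depend on any symmetry of \(\Gamma_k\).  It applies when
\(M_0,\dots,M_{k-1}\) is an arbitrary partition of the edges of \(K_{k,k}\) into
perfect matchings.  Label the vertices so that \(M_0\) joins \(Y_i\) to
\(X_i\), and read \(X_{i+s}\) as the partner of \(Y_i\) in \(M_s\).

\section{The other two pairs of classes}\label{s:helpers}

Theorem~\ref{thm:main} is now proved.  Revealing the \(Y\)-participants one at
a time, in place of the helpers, gives two companion inequalities.

\begin{proposition}\label{prop:helpers}
In any perfect scheme for \(\Gamma_k\), both
\[
 \sum_{s\in\Zk}\bigl(H(X_s)+H(h_s)\bigr)
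 \qquad\text{and}\qquad
 \sum_{s\in\Zk}\bigl(H(Y_s)+H(h_s)\bigr)
\]
are at least \(k(k+1)H(S)\).
\end{proposition}

\begin{proof}
The relabelling \(X_i\leftrightarrow Y_i\), \(h_s\leftrightarrow h_{-s}\)
preserves \(\Gamma_k\), so it suffices to treat the first sum.  Let
\(L_s=I(\bY;X_sh_s\mid\bX_{-s})\).  The coalition \(\bX_{-s}\bY\) has no
helper, and \(X_sh_s\) authorises it.  By Lemma~\ref{lem:basic},
\[
 L_s=H(X_sh_s\mid\bX_{-s})-H(X_sh_s\mid\bX_{-s}\bY)\le H(X_s)+H(h_s)-H(S).
\]
Put \(Y_{<i}=\{Y_0,\dots,Y_{i-1}\}\).  For all \(i\) and \(s\), the coalition
\(A=\bX_{-(i+s)}h_sY_{<i}\) is unauthorised, and either of \(Y_i,X_{i+s}\)
authorises it.  Hence
\[
 H(Y_i\mid\bX_{-(i+s)}Y_{<i})\ \ge\ H(Y_i\mid A)\ \ge\
 H(S)+H(Y_i\mid\bX h_sY_{<i}).
\]
Sum over \(s\), replace \(i+s\) by \(s\) on the left, and then sum over \(i\).
The chain rule gives
\[
 \sum_sL_s=\sum_s\bigl(H(\bY\mid\bX_{-s})-H(\bY\mid\bX h_s)\bigr)\ge k^2H(S).
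\]
Comparing this with the upper bound on \(L_s\) completes the proof.
\end{proof}

Both inequalities are attained by the scheme of Benaloh and Leichter
\cite{BL90} for the defining formula.  For a uniform secret bit \(S\), that
scheme draws independent uniform bits \(r_{s,i}\), gives \(r_{s,i}\) to both
\(Y_i\) and \(X_{i+s}\), and gives \(S+\sum_ir_{s,i}\bmod2\) to \(h_s\).  Each
helper then has entropy \(1\), and every other participant has entropy \(k\).

\section{Consequences for complexity and bit length}

As in \cite{Wil26}, let \(\tau(\Gamma)\) and \(\sigma(\Gamma)\) be the infima,
over all perfect schemes for \(\Gamma\), of
\[
 \frac{\sum_{a\in\cP}H(a)}{H(S)}
 \qquad\text{and}\qquad
 \frac{\max_{a\in\cP}H(a)}{H(S)}
\]
respectively.

\begin{corollary}\label{cor:complexity}
With \(n=3k\),
\[
 \tau(\Gamma_k)\ge\frac{3k(k+1)}2=\frac{n^2}6+\frac n2,
 \qquad
 \sigma(\Gamma_k)\ge\frac{k+1}2=\frac n6+\frac12.
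\]
\end{corollary}

\begin{proof}
Adding the three inequalities of Theorem~\ref{thm:main} and
Proposition~\ref{prop:helpers} counts each share twice, which gives the bound
on \(\tau\).  The largest of the \(2k\) entropies in Theorem~\ref{thm:main} is
at least their mean, which gives the bound on \(\sigma\).
\end{proof}

The bound on \(\sigma\) is Williamson's.  His bound
\(\tau(\Gamma_k)\ge k(k+2)\) follows from Theorem~\ref{thm:main} alone, because
Lemma~\ref{lem:basic} gives \(H(h_s)\ge H(h_s\mid\bX)\ge H(S)\).
Corollary~\ref{cor:complexity} exceeds it by \(k(k-1)/2\).  The scheme in
Section~\ref{s:helpers} shows that \(\tau(\Gamma_k)\le2k^2+k\), so
\(\tau(\Gamma_k)\) is now known to within a factor of \(4/3\).

\paragraph{Lengths of shares.}
The entropy of a share is at most the binary logarithm of its alphabet size,
and at most its expected length under any uniquely decodable binary code.  Let
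\(\ell_a\) be either of these quantities for participant \(a\).  For a uniform
\(m\)-bit secret, every perfect scheme for \(\Gamma_k\) therefore has
\[
 \sum_{a}\ell_a\ge\frac{3k(k+1)}2\,m,
 \qquad
 \max_{a}\ell_a\ge\frac{k+1}2\,m.
\]

\end{document}
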